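# Two orbits suffice: poset and Haar representations of all infinite groups, with optimal valency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every infinite group is the automorphism group of a poset of height one on which it acts freely with two orbits. We also prove that an infinite group has a Haar graphical representation if and only if it is non-abelian. For groups of finite rank $d$, with finitely many finite exceptions, these representations can be chosen with valency at most $d+\log_2 d+O(1)$. This bound is optimal up to the additive constant. Finally, we characterize the finitely generated groups that have a regular poset representation.

## 1. Introduction

Let $G$ be a group and $\emptyset\ne S\subseteq G$. The *Cayley poset* $P(G,S)$ consists of two copies $G,G'$ of $G$, with $g<h'$ if and only if $h\in gS$. Its comparability graph is the *Haar graph* $B(G,S)$, which has valency $|S|$. The group $G$ acts on both by left translations.

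If $P(G,S)$ has no other automorphisms, it is a *Cayley representation* of $G$. If $B(G,S)$ has no other automorphisms, it is a *Haar graphical representation*. The second condition is stronger, since a graph automorphism may exchange the two sides.

More generally, a poset with automorphism group $G$ is a *semi-regular representation* if $G$ acts freely on it, and a *regular representation* if $G$ acts freely and transitively. Barmak [3] asked which groups have a semi-regular representation with two orbits, and which have a regular one.

### Previous results

* Babai [1, 2] showed that all but finitely many groups, including all infinite groups, have a semi-regular poset representation with three orbits.
* Barmak's main theorem [3] gives a Cayley representation for each group with a two-generator Cayley graph of girth greater than $21$. He also proved that $N\rtimes\mathbb Z$ has a regular representation whenever $N\ne\mathbb Z_2$ has a Cayley representation. In addition, he showed that all but finitely many indicable groups have a semi-regular representation with two orbits.
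* Morris and Spiga [8] settled the finite case. Exactly sixteen finite groups, all of order at most $32$, have no Cayley representation, and these have no semi-regular representation with two orbits. All but ten finite non-abelian groups have a Haar graphical representation.
* The analogous problem for undirected Cayley graphs of infinite groups was solved by Leemann and de la Salle [6, 7] for finitely generated groups, and by Sutherland [9] in general. For directed Cayley graphs, [6] gives the valency bound $2d^2+28d$ for groups of rank $d$ with an element of sufficiently large order.

The results on Cayley graphs do not settle Barmak's problem, because an automorphism of $P(G,S)$ may act differently on the two copies of $G$. To my knowledge, the problem was open for infinite groups, even for those with two generators.

### New results

The *rank* of a group is the least size of a generating set.

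**Theorem A.** *Let $G$ be an infinite group of any cardinality, or a finite group of order at least $10^{17}$. There is a subset $S\subseteq G$ such that:*

1. *$P(G,S)$ is a Cayley representation of $G$;*
2. *if $G$ is non-abelian, then $B(G,S)$ is a Haar graphical representation of $G$;*
3. *if $G$ has finite rank $d$, then $|S|\le d+\log_2 d+10^5$.*

*Conversely, for $d\geq 2$, every Cayley representation $P(\mathbb Z_2^d,S)$ has $|S|\ge d+1+\log_2(d+1)$.*

To my knowledge, the valency bound is new for finite groups as well. If $G$ is abelian, then $g\leftrightarrow(g^{-1})'$ is an automorphism of every Haar graph of $G$. Together with [8], Theorem A therefore gives a complete answer to the two-orbit problem.

**Corollary B.** *A group has a semi-regular poset representation with two orbits if and only if it is not one of the sixteen finite groups of Morris and Spiga. The poset can always be chosen of height one. An infinite group has a Haar graphical representation if and only if it is non-abelian.*

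A *cone* in a group is a nonempty subsemigroup not containing $1$. A *quasimorphism* is a function $q:G\to\mathbb R$ for which $|q(gh)-q(g)-q(h)|$ is bounded.

**Theorem C.**

1. *A finitely generated group with more than two elements has a regular poset representation if and only if it is generated, as a group, by a cone.*
2. *Every group with an unbounded quasimorphism has a regular poset representation.*
3. *There is a left-orderable group of cardinality $\aleph_1$ with no regular poset representation. Hence (1) fails for arbitrary groups.*

Part (1) applies to every nontrivial finitely generated left-orderable group. It also applies to $\mathrm{SL}_n(\mathbb Z)$ for $n\ge2$, using the cone generated by the matrices $I+E_{ij}$. Part (2) applies to every indicable group, replacing Barmak's two orbits by one. I do not obtain a full classification of regular representations for groups that are not finitely generated.

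### Sources of ideas

Encoding colours by counts of small configurations is the method of de la Salle and Tessera [4] and of [6, 7]. Sutherland [9, §2] inserts translated blocks while protecting earlier differences, and Lemma 3 is a variant of that idea. Observation (I1) in Section 4, and its use to limit repeated differences, appear in work of Du, Lucchini, Morris and Spiga [5]. The proofs below do not depend on the results of these papers.

## 2. Conventions

All translations are left translations. An automorphism of $P(G,S)$ is a pair $(\psi,\varphi)$ of permutations of $G$, acting on the lower and upper level respectively, such that
$$\varphi(gS)=\psi(g)S\qquad\text{for all }g\in G.$$
Call $S$ *rigid* if $P(G,S)$ is a Cayley representation. We use the elementary fact that a semi-regular poset representation of a group with more than two elements is connected [3, Remark 2].

A permutation $\varphi$ of $G$ *respects* a set $Y\subseteq G$ if $\varphi(gY)=\varphi(g)Y$ for all $g$. It respects an element $v$ if it respects $\{v\}$. The sets respected by $\varphi$ are closed under Boolean operations, and the respected elements form a subgroup. In particular, a permutation respecting every element of a generating set is a translation. We write
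$$\varphi_g(u)=\varphi(g)^{-1}\varphi(gu).$$
This permutation fixes $1$ and respects everything that $\varphi$ respects.

The *difference* of an ordered pair $(s,s')$ is $s^{-1}s'$. Let $r_S(g)$ be the number of pairs in $S\times S$ with difference $g$. For a finite set $F$, put
$$m_S(F)=|\{t:tF\subseteq S\}|=|\{g:F\subseteq gS\}|.$$
Adding or deleting one element of $S$ changes $r_S(g)$ by at most $2$, and $m_S(F)$ by at most $|F|$. If $\psi,\varphi$ are permutations with $\varphi(gS)=\psi(g)S^*$ for all $g$, then
$$m_{S^*}(\varphi(F))=m_S(F).\tag{2.1}$$

## 3. Encoding a group in a subset

A *marker* is a $7$-element set $M\subseteq G$ such that $|M\cap gM|\le2$ for all $g\ne1$. Translates of markers are markers.

**Lemma 1.** *Suppose that $|M\cap gM|\le2$ for all $g\ne1$ and that $x\notin MM^{-1}M$. Then $M\cup\{x\}$ has the same property. In particular, every infinite subset of $G$ contains a marker.*

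*Proof.* The number $|M\cap gM|$ counts the expressions $g=m_1m_2^{-1}$ with $m_1,m_2\in M$. The new quotients $xm^{-1}$ and $mx^{-1}$ lie outside $MM^{-1}$. Each $g$ has at most one expression of each of these two forms. ∎

**Lemma 2.** *Let $M$ be a marker and $V\subseteq G$. There is a family $\mathcal F$ of $6$-subsets of $M\cup V$, with a colouring $c:\mathcal F\to\{1,\dots,8\}$, such that:*

*(a) Every member contains at least four points of $M$. At most $|V|$ members have colour $1$, and exactly one member has each other colour.*

*(b) If $F,F^*\in\mathcal F$ and $gF=F^*$, then $g=1$.*

*Extend $c$ to all $6$-subsets of $G$ by setting $c(gF)=c(F)$ for $F\in\mathcal F$, and $c=0$ on all other sets. Then:*

*(c) Every permutation of $G$ preserving $c$ respects each element of $(M\cup V)^{-1}(M\cup V)$.*

*Proof.* Translating $M$ and $V$ together, we may assume that $1\in M$. Put $H=\langle M\rangle$. Let $X\subseteq V$ consist of one representative of each left coset $vH\ne H$ with $v\in V$.

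We first choose a family $\mathcal E$ of $1$- and $2$-subsets of $X$, with union $X$ and $|\mathcal E|=|X|$, that is preserved by no nontrivial permutation of $X$.

* If $X=\{x_1,\dots,x_n\}$ is finite, take $\{x_1\}$ and all $\{x_i,x_{i+1}\}$. If $X$ is empty, take the empty family.
* If $|X|=\kappa$ is infinite, write $X=\{y_\alpha:\alpha<\kappa\}\sqcup\{z_\alpha:\alpha<\kappa\}$. Take all $\{y_\alpha\}$, and all $\{y_\alpha,z_\beta\}$ with $\alpha\le\beta$.

In the infinite case the singletons identify the set of $y$'s, and inclusion of neighbourhoods recovers their well-order. So a permutation preserving $\mathcal E$ fixes each $y_\alpha$, and then each $z_\beta$.

The family $\mathcal F$ consists of:

* the seven sets $M\setminus\{m\}$, with colours $2,\dots,8$;
* for each $e\in\mathcal E$, one set $A_e\cup e$ of colour $1$, where $A_e\subseteq M$ has size $6-|e|$.

Part (a) is clear. Each member meets $H$ in at least four points, all in $M$, and meets every other left coset of $H$ in at most one point. Thus $gF=F^*$ implies $g(F\cap H)=F^*\cap H$. Then $|gM\cap M|\ge4$, so $g=1$. This proves (b).

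Let $\varphi$ preserve $c$, and fix $g\in G$. For each $m\in M$ there is $\theta_m\in G$ with
$$\varphi\big(g(M\setminus\{m\})\big)=\theta_m(M\setminus\{m\}).$$
Any two of these sets share five points, so all the $\theta_m$ equal one element $\theta$. It follows that $\varphi(gM)=\theta M$, and then that $\varphi(gm)=\theta m$ for every $m\in M$. Taking $m=1$ gives $\theta=\varphi(g)$. Hence $\varphi$ respects every element of $H$.

Now $\varphi_g$ preserves $c$ and fixes $H$ pointwise. For $e\in\mathcal E$ we therefore have
$$A_e\cup\varphi_g(e)=u(A_{e^*}\cup e^*)$$
for some $u\in G$ and $e^*\in\mathcal E$, where $\varphi_g(e)\cap H=\emptyset$. The only left coset of $H$ containing several points of the right side is $uH$. Thus $uH=H$ and $A_e=uA_{e^*}$. This gives $u=1$ and $\varphi_g(e)=e^*$.

The same argument applies to $\varphi_g^{-1}$. So $\varphi_g$ preserves $X$ and $\mathcal E$, and hence fixes $X$ pointwise. As $g$ was arbitrary, $\varphi$ respects every element of $\langle H,X\rangle\supseteq M\cup V$. ∎

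**Lemma 3.** *Let $B_0,D\subseteq G$ be finite, let $T\subseteq G$, and let $(F_i)_{i\in I}$ be a list of $6$-subsets of $G$. Assume one of the following:*

* *$T$ is infinite and $|I|\le|T|$;*
* *$I$ is finite and $|T|>6n(n^2+2|D|)$, where $n=|B_0|+6|I|$.*

*Then there are $t_i\in T$ such that the blocks $B_0$ and $t_iF_i$ $(i\in I)$ are pairwise disjoint and have the following properties. Call a pair crossing if its entries lie in different blocks.*

*(a) No crossing pair has its difference in $D$.*

*(b) At most $12$ crossing pairs have any given difference.*

*Proof.* Well-order $I$ in order type $|I|$. At step $i$, let $U$ be the union of $B_0$ and the earlier blocks, and choose
$$t_i\in T\setminus U\,(U^{-1}U\cup D\cup D^{-1})\,F_i^{-1}.$$
Under either hypothesis, the excluded set has fewer than $|T|$ elements.

The new block is disjoint from $U$, and differences between it and $U$, in either order, lie outside $U^{-1}U\cup D$. This proves (a). It also shows that all crossing pairs with a given difference $g$ are created at the same step $i$. Each has the form $(b,bg)$ or $(bg^{-1},b)$ with $b\in t_iF_i$. This proves (b). ∎

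Given a coloured family from Lemma 2, its *standard list* contains each $F\in\mathcal F$ exactly $200c(F)$ times. This list has at most $200(|V|+35)$ entries.

**Lemma 4.** *Apply Lemma 3 to a standard list, where $r_{B_0}(g)\le25$ for all $g\ne1$. Put $R_0=\bigcup_i t_iF_i$. Suppose that $R_0\subseteq S\subseteq R_0\cup B_0$ and $|S^*\mathbin\triangle S|\le2$. Then, for every $6$-subset $F$ of $G$,*
$$|m_{S^*}(F)-200c(F)|<100.$$
*In particular, $m_{S^*}(F)$ determines $c(F)$.*

*Proof.* We count the elements $t$ with $tF\subseteq S$. By Lemma 2(b), exactly $200c(F)$ of them make $tF$ equal to one of the blocks $t_iF_i$. At most $25$ satisfy $tF\subseteq B_0$.

Fix $f_0\in F$. For every remaining $t$, the pair $(tf_0,tf)$ is crossing for one of the five other elements $f\in F$. By Lemma 3(b), there are at most $60$ such $t$. Passing from $S$ to $S^*$ changes the count by at most $12$, and $25+60+12<100$. ∎

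**Corollary 5.** *Let $V,T\subseteq G$ be infinite, with $|V|\le|T|$ and $\langle V^{-1}V\rangle=G$. There is a nonempty set $S\subseteq TV$ such that every permutation respecting $S$ is a translation.*

*Proof.* Choose a marker $M\subseteq V$. Apply Lemmas 2–4 with $B_0=D=\emptyset$, and take $S=R_0$. A permutation respecting $S$ preserves $m_S$ by (2.1), and hence preserves $c$. Now apply Lemma 2(c). ∎

The next proposition forces automorphisms to respect a finite set, at a cost of one element of $S$ for each element of that set. A map $g\mapsto k\alpha(g)$, with $k\in G$ and $\alpha\in\operatorname{Aut}(G)$, is called *affine*.

**Proposition 6.** *Let $E\subseteq G\setminus\{1\}$ be finite, with $r_E(g)\le11$ for all $g\ne1$. Let $V\subseteq G$, and assume one of the following:*

* *$G$ is infinite and $V=G$;*
* *$|V|\le35$ and $|G|>12(|E|+84007)^3$.*

*Then there is $R\subseteq G\setminus E$, with $|R|\le84007$ in the second case, such that the following hold for every $E^*\subseteq E$ and $S=R\cup E^*$.*

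*(a) If $(\psi,\varphi)$ is an automorphism of $P(G,S)$, then $\psi=\varphi$, and $\varphi$ respects the set $E^*$ and every element of $V$.*

*(b) If $\tau$ is affine, $\tau(S)\subseteq R\cup E$ and $|\tau(S)\mathbin\triangle S|\le2$, then $\tau$ fixes $V$ pointwise.*

*Proof.* Starting from $\{1\}$, use Lemma 1 to build a marker $M$ with
$$M\cap E=\emptyset,\qquad M^{-1}M\cap E^{-1}E\subseteq\{1\}.$$
This is possible because each step excludes at most $6^3+|E|+6|E|^2$ elements. Put $B_0=M\cup E$. For $g\ne1$ we have $r_{B_0}(g)\le11+14=25$ and
$$|gM\cap B_0|\le2+1=3.\tag{3.1}$$

Let $D=M^{-1}M$ in the first case, and $D=(M\cup V)^{-1}(M\cup V)$ in the second. Apply Lemma 2 to $M$ and $V$, and apply Lemma 3 to the standard list with $T=G$. In the second case the list has at most $14000$ entries and $|D|\le42^2$, so the size hypothesis of Lemma 3 holds. Put $R=M\cup R_0$.

By Lemma 3(a), a translate of $M$ contained in $R\cup E$ lies in a single block. Since it has seven elements, that block is $B_0$. So (3.1) gives
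$$tM\subseteq R\cup E\ \Longrightarrow\ t=1.\tag{3.2}$$

(a) By (2.1) and Lemma 4, $\varphi$ preserves $c$. Since $1\in M$, it respects every element of $M\cup V$. Hence
$$\varphi(g)M=\varphi(gM)\subseteq\varphi(gS)=\psi(g)S,$$
and (3.2) gives $\psi(g)=\varphi(g)$. Thus $\varphi$ respects $S$. In the first case $\varphi$ is a translation, and we are done.

In the second case, fix $g$. The permutation $\varphi_g$ preserves $S$ and fixes $M$ pointwise. It maps a block $t_iF_i$ to $\varphi_g(t_i)F_i$, which lies in a single block by Lemma 3(a).

We have $t_i\ne1$, because $F_i$ meets $M$ and $t_iF_i$ does not. So $\varphi_g(t_i)\ne1$. Since $|F_i\cap M|\ge4$, inequality (3.1) shows that $\varphi_g(t_i)F_i\not\subseteq B_0$. Thus $\varphi_g$ maps the finite set $R_0$ into itself, and hence onto itself. It therefore preserves $E^*=S\setminus R$. As $g$ was arbitrary, $\varphi$ respects $E^*$.

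(b) Write $\tau(g)=k\alpha(g)$. Then $m_{\tau(S)}(\alpha(F))=m_S(F)$ for every $6$-set $F$, so $\alpha$ preserves $c$ by Lemma 4. Since $\alpha(1)=1$, Lemma 2(c) shows that $\alpha$ fixes $M\cup V$ pointwise. Finally, $kM=\tau(M)\subseteq R\cup E$, so $k=1$ by (3.2). ∎

## 4. Distinguishing $d$ generators with $\lceil\log_2 d\rceil$ extra elements

**Lemma 7.** *Let $\varphi$ respect a set $E$ and an element $v=y_1\cdots y_k$, where $y_1,\dots,y_k\in E$. Put $Y=\{y_1,\dots,y_k\}$. If every expression of $v$ as a product of $k$ elements of $E$ uses only elements of $Y$, then $\varphi$ respects $Y$.*

*Proof.* Consider the walks $u_0,\dots,u_k$ with $u_{i-1}^{-1}u_i\in E$ for all $i$ and $u_k=u_0v$. The permutation $\varphi$ permutes these walks. A pair $(g,h)$ is a step of such a walk if and only if $g^{-1}h\in Y$. ∎

**Proposition 8.** *Let $G$ have finite rank $d\ge1$. There are sets $E_0\subseteq G\setminus\{1\}$ and $V_0\subseteq G$ with*
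$$|E_0|\le d+\lceil\log_2d\rceil,\qquad |V_0|\le31,\qquad r_{E_0}(g)\le3\quad(g\ne1),$$
*such that every permutation respecting the set $E_0$ and each element of $V_0$ is a translation.*

*Proof.* Let $X$ be a generating set of size $d$. If $d\le31$, take $E_0=\emptyset$ and $V_0=X$. Assume that $d\ge32$, and put $m=\lceil\log_2d\rceil$. Then $d\ge5m$.

No element of $X$ lies in the subgroup generated by the others. This gives two facts.

**(I1)** A word in $X^{\pm1}$ in which some generator occurs exactly once, counting occurrences of its inverse, is not equal to $1$.

**(I2)** Suppose that $w$ is the product of the elements of $Y\subseteq X$, each taken once. Then every expression of $w$ as a product of elements of $X$ involves all elements of $Y$. So it has length at least $|Y|$, and if equality holds it uses only elements of $Y$.

*Construction.* Partition $X=X_0\sqcup X_1\sqcup\dots\sqcup X_5$, where $X_i=\{x_{i1},\dots,x_{im}\}$ for $1\le i\le5$. Since $|X_0|\le2^m$, there are subsets $K_1,\dots,K_m$ of $X_0$ that separate its points. That is, for any two points of $X_0$, some $K_j$ contains exactly one of them. Number these sets so that $|K_1|\le\dots\le|K_m|$, and put
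$$Y_j=K_j\cup\{x_{1j},x_{2j},x_{3j},x_{4j}\}\cup\{x_{51},\dots,x_{5j}\}.$$
The sizes $|Y_j|$ are distinct. The sets $X_1,\dots,X_5,Y_1,\dots,Y_m$ separate the points of $X$.

Let $w_j$ be the product of the elements of $Y_j$ in some order. Its four *private letters* $x_{1j},\dots,x_{4j}$ belong to no other $Y_l$. For $1\le i\le5$, let $v_i$ be the product of the elements of $X_i$ in some order. Define
$$W=\{w_1,\dots,w_m\},\qquad v_0=w_1\cdots w_m,\qquad E_0=X\cup W,\qquad V_0=\{v_0,\dots,v_5\}.$$

*Differences.* Consider a nonempty word of length at most four in the symbols $x\in X$, $w_1,\dots,w_m$ and their inverses, in which no symbol is repeated. If it involves some $w_j$, then after expansion in $X$ one of the four private letters of $w_j$ occurs exactly once. So (I1) shows that the word is not $1$, whether or not it involves a $w_j$.

In particular, the listed elements of $E_0$ are distinct and nontrivial. Moreover, any two pairs in $E_0\times E_0$ with the same difference $g\ne1$ share an entry. If $(s,sg)$ is one such pair, every such pair therefore begins with $s$, $sg$ or $sg^{-1}$. Thus $r_{E_0}(g)\le3$.

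Now let $\varphi$ respect $E_0$ and each element of $V_0$.

*Step 1: $\varphi$ respects $W$ and $X$.* Suppose that $w_1\cdots w_m=y_1\cdots y_m$ with $y_i\in E_0$, and that exactly $k\ge1$ elements of $W$ are absent from the right side. Then at most $k$ of the $y_i$ lie in $X$. The absent elements have $4k$ private letters, so one of these letters is not among the $y_i$. It occurs exactly once in the expanded relation, contrary to (I1).

Hence every $y_i$ lies in $W$. By Lemma 7, $\varphi$ respects $W$, and so it respects $X=E_0\setminus W$.

*Step 2: $\varphi$ respects each $w_j$.* By Step 1, $\varphi$ preserves directed distances in the digraph with arcs $g\to gx$ for $x\in X$. By (I2), the distance from $g$ to $gw_j$ is $|Y_j|$. These numbers are distinct and $\varphi(gw_j)\in\varphi(g)W$, so $\varphi(gw_j)=\varphi(g)w_j$.

*Step 3: $\varphi$ is a translation.* Apply (I2) and Lemma 7, with $E=X$, to $v_1,\dots,v_5,w_1,\dots,w_m$. This shows that $\varphi$ respects $X_1,\dots,X_5,Y_1,\dots,Y_m$. Every singleton in $X$ is a Boolean combination of these sets and $X$. So $\varphi$ respects each generator. ∎

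## 5. Proof of Theorem A

### The Cayley representation

If $G$ has finite rank $d$, take $E_0,V_0$ from Proposition 8. Otherwise take $E_0=\emptyset$ and $V_0=G$.

If $G$ is abelian, put $Z=\emptyset$. Otherwise choose non-commuting elements $a,b$, and choose $z$ so that
$$Z=\{z,za,zb,zab\}$$
is disjoint from $E_0\cup\{1\}$. This excludes at most $4(|E_0|+1)$ values of $z$. Put $E=E_0\cup Z$ and $V=V_0\cup Z$. Then $r_E(g)\le3+8=11$ for $g\ne1$.

If $G$ has finite rank, then $|V|\le35$ and $|E|\le2d+4$. If $G$ is finite, then $d\le\log_2|G|$, and the assumption $|G|\ge10^{17}$ gives
$$|G|>12(2\log_2|G|+10^5)^3.$$
So in all cases $z$ can be chosen and Proposition 6 applies. Let $R$ be the set it provides, and put
$$S=R\cup E_0,\qquad S_x=S\cup\{x\}\quad(x\in Z).$$

Let $(\psi,\varphi)$ be an automorphism of $P(G,S)$ or of $P(G,S_x)$. By Proposition 6(a), $\psi=\varphi$, and $\varphi$ respects every element of $V$. It also respects $E_0$ or $E_0\cup\{x\}$, and hence respects $E_0$ in either case. By the choice of $E_0$ and $V_0$, it is a translation.

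Thus $S$ and all the $S_x$ are rigid. When the rank is finite, each has size at most
$$d+\lceil\log_2d\rceil+84008<d+\log_2d+10^5.$$
Each of these sets therefore satisfies (1) and (3).

### Excluding an exchange of the sides

Let $G$ be non-abelian. We show that one of the five sets $S$ and $S_x$ $(x\in Z)$ also satisfies (2). Suppose not. Their Haar graphs are connected, so each has an automorphism exchanging the two sides.

Let $f$ be such an automorphism of $B(G,S)$. After composing with a translation, we may assume that $f(1)=1'$. Since $S$ is rigid, $f$ normalizes the translation group, and so induces some $\alpha\in\operatorname{Aut}(G)$. Write $f(1')=k^{-1}$. Then $f(h')=\alpha(h)k^{-1}$ for all $h$. Applying $f$ to the pair $\{1,h'\}$ shows that
$$h\in S\iff k\alpha(h)^{-1}\in S.$$
So $S$ is preserved by a map $\sigma(h)=k\beta(h)$, where $\beta$ is an anti-automorphism of $G$. Likewise, each $S_x$ is preserved by a map $\sigma_x$ of this form.

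For $x\in Z$, the map $\tau=\sigma_x\sigma^{-1}$ is affine, and
$$\tau(S)=\sigma_x(S)=S_x\setminus\{\sigma_x(x)\}.$$
Proposition 6(b) gives $\tau(x)=x$, that is, $\sigma^{-1}(x)=\sigma_x^{-1}(x)$. The left side lies outside $S$ and the right side lies in $S_x$. So both equal $x$.

Thus $\sigma$ fixes $Z$ pointwise. Since $k\beta(z)=z$, we have
$$\gamma(g):=z^{-1}\sigma(zg)=\beta(z)^{-1}\beta(g)\beta(z).$$
So $\gamma$ is an anti-automorphism fixing $a$, $b$ and $ab$. Then $ab=\gamma(ab)=\gamma(b)\gamma(a)=ba$, a contradiction. This proves (2).

### The lower bound

Let $S$ be a rigid subset of $G=\mathbb F_2^d$, where $d\ge2$, and put $n=|S|$. Since $P(G,S)$ is connected, $S$ affinely spans $G$. So the linear map
$$\mathbb F_2^S\to\mathbb F_2\times G,\qquad e_s\mapsto(1,s),$$
is onto. Its kernel $L$ has dimension $n-d-1$.

Suppose that the coordinate functionals of two distinct elements $s,t\in S$ agree on $L$. Transposing these coordinates fixes $L$ pointwise, so it induces a linear automorphism of $\mathbb F_2\times G$ that preserves the first coordinate. We obtain an affine permutation $\tau(g)=k+\alpha(g)$ of $G$ which preserves $S$ and exchanges $s$ and $t$.

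Since $\tau(g+S)=\alpha(g)+S$, the pair $(\alpha,\tau)$ is a nontrivial automorphism of $P(G,S)$ fixing the minimal point $0$. This contradicts rigidity.

Hence the $n$ coordinate functionals on $L$ are distinct, and $d+1\le n\le2^{n-d-1}$. This gives $n\ge d+1+\log_2(d+1)$. ∎

## 6. Proof of Theorem C

A cone $Q$ defines a left-invariant partial order on $G$ by $g<_Qh\iff g^{-1}h\in Q$. If $|G|>2$, every regular representation of $G$ is connected, so it has the form $(G,<_Q)$ for a cone $Q$ that generates $G$. This proves the necessity in (1).

Call a nonempty set $S\subseteq G$ *atomic* if no product of two or more elements of $S$ lies in $S$.

**Lemma 9.** *If $S$ is atomic and every permutation respecting $S$ is a translation, then $G$ has a regular poset representation.*

*Proof.* Let $Q$ be the semigroup generated by $S$. If $1\in Q$, then each $s=s\cdot1$ in $S$ is a product of at least two elements of $S$, which is impossible. So $Q$ is a cone, and $Q\setminus QQ=S$. Therefore $h$ covers $g$ in $(G,<_Q)$ exactly when $g^{-1}h\in S$. Every automorphism of this poset thus respects $S$. ∎

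### Sufficiency in (1)

Let $G$ be finitely generated, and let $P$ be a cone that generates $G$. Every element of $P$ has infinite order, so $G$ and $P$ are countably infinite.

**Case 1: $aP\cap bP=\emptyset$ or $Pa\cap Pb=\emptyset$ for some $a,b\in P$.** Replacing $P$ by $P^{-1}$ if necessary, assume the former. Put $P^1=P\cup\{1\}$. Then $aP^1\cap bP^1=\emptyset$, so the sets $a^ibP^1$ for $i\ge0$ are pairwise disjoint.

Enumerate $P=\{p_2,p_3,\dots\}$, and put
$$U=\{b,ab\}\cup\{a^ibp_i:i\ge2\}\subseteq P.$$
The set $U$ is infinite, and the sets $uP^1$ for $u\in U$ are pairwise disjoint. The set $U^{-1}U$ contains $b^{-1}ab$ and every $(b^{-1}ab)^ip_i$, so it generates $G$.

Corollary 5, with $V=T=U$, gives a set $S\subseteq UU$ that is respected only by translations. If $S$ were not atomic, we would have $tu=t_1u_1p$ with $t,u,t_1,u_1\in U$ and $p\in P$. Disjointness gives first $t=t_1$ and then $u=u_1$. Hence $p=1$, which is impossible. So Lemma 9 applies.

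**Case 2: $aP\cap bP\ne\emptyset$ and $Pa\cap Pb\ne\emptyset$ for all $a,b\in P$.** These are the Ore conditions. They give $P^{-1}P=PP^{-1}$, so this set is a subgroup. It contains $P$, and hence equals $G$. It follows that any two elements of $G$ have a strict upper bound and a strict lower bound for $<_P$. By induction, so does every finite subset.

By Theorem A there is a finite rigid set $S$. Choose $\ell$ strictly below every element of $S$, and $u$ strictly above every element of $S^{-1}S$. Put $t=u\ell^{-1}$. For all $s,s_1,s_2\in S$,
$$ts>_Pt\ell=u>_Ps_1^{-1}s_2.$$
Taking $s_1=s_2$ shows that $tS\subseteq P$. Multiplying on the left by $ts_1$ gives $(ts_1)(ts)>_Pts_2$. Longer products are larger still, so $tS$ is atomic.

If $\varphi$ respects $tS$, then $\varphi(gS)=\varphi(gt^{-1})tS$ for all $g$. Rigidity of $S$ shows that $\varphi$ is a translation. So Lemma 9 applies to $tS$. ∎

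### Proof of (2)

By the standard homogenization $q(g)\mapsto\lim_n q(g^n)/n$ and rescaling, we may assume that $q\ne0$ and
$$q(g^n)=nq(g)\quad(n\in\mathbb Z),\qquad|q(gh)-q(g)-q(h)|\le1.$$
Choose $z$ with $q(z)>0$. Put $L=q(z)+1$ and $V=\{g:|q(g)|\le L\}$. The set $V$ contains $1$ and $z$, and it meets every coset $g\langle z\rangle$. So both $V$ and $V^{-1}V$ generate $G$.

If $V$ is finite, then $G$ is finitely generated. The set $\{g:q(g)>1\}$ is a cone. For each $g$, it contains $z^n$ and $gz^n$ when $n$ is large, so it generates $G$. Part (1) applies.

If $V$ is infinite, choose $n$ with $N:=nq(z)>6L+8$, and apply Corollary 5 with $T=z^nV$. Every element $s$ of the resulting set $S\subseteq z^nVV$ satisfies $|q(s)-N|\le2L+2$. A product of $k\ge2$ elements of $S$ has $q$-value at least
$$k(N-2L-3)\ge2(N-2L-3)>N+2L+2.$$
So $S$ is atomic, and Lemma 9 applies. ∎

### Proof of (3)

For $\delta\le\omega_1$, let
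$$G_\delta=\langle x_\alpha\ (\alpha<\delta)\mid x_\beta x_\alpha x_\beta^{-1}=x_\alpha^{-1}\ \ (\alpha<\beta<\delta)\rangle.$$
Inverting all the generators defines an automorphism of $G_\delta$, and $G_{\delta+1}=G_\delta\rtimes\mathbb Z$ for this automorphism. So the groups $G_\delta$ form a continuous increasing chain. The group $G=G_{\omega_1}$ has cardinality $\aleph_1$.

Declare $g\in G_{\alpha+1}\setminus G_\alpha$ positive if its image in $G_{\alpha+1}/G_\alpha=\mathbb Z$ is positive. This defines a left-invariant total order on $G$. In particular, $G$ is generated by a cone.

The element $x_\alpha^2$ is centralized by $x_\beta$ for $\beta\le\alpha$, and inverted by $x_\beta$ for $\beta>\alpha$. Hence
$$A_\delta=\langle x_\alpha^2:\alpha<\delta\rangle$$
is an abelian normal subgroup of $G$. Every square in $G_\delta$ lies in $A_\delta$.

Let $Q$ be any cone that generates $G$. We construct an automorphism of $(G,<_Q)$ that is not a translation.

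Each $G_\delta$ with $\delta<\omega_1$ is countable. We can therefore choose countable ordinals $0<\delta_0<\delta_1<\cdots$ with $G_{\delta_n}\subseteq\langle Q\cap G_{\delta_{n+1}}\rangle$. Let $\delta$ be their supremum. Then $Q_\delta=Q\cap G_\delta$ generates $G_\delta$. Put $A=A_\delta$ and $C=Q\cap A$. The semigroup $C$ contains the square of each element of $Q_\delta$.

*Claim 1: $A=C^{-1}C$ and $G_\delta=Q_\delta A$.*

The set $N=C^{-1}C$ is a subgroup of $A$. For $q\in Q_\delta$ and $u\in C$ we have $quq\in C$, so $quq^{-1}=(quq)q^{-2}\in N$. Since $q$ and $q^{-1}$ act in the same way on $A$, the subgroup $N$ is normal in $G_\delta$.

The image of $Q_\delta$ in $G_\delta/N$ is a semigroup whose elements have square $1$. It is therefore a subgroup, and so it is the whole quotient. Thus $G_\delta=Q_\delta N$. If $a=qn\in A$ with $q\in Q_\delta$ and $n\in N$, then $q\in C\subseteq N$. Hence $A=N$, which proves the claim.

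Let $H$ be the kernel of the homomorphism $G\to\mathbb Z_2$ that sends $x_\alpha$ to $0$ for $\alpha<\delta$, and to $1$ for $\alpha\ge\delta$. It has index two and contains $A$.

*Claim 2: if $s\in Q\setminus H$, then $sA\subseteq Q$.*

Each $x_\alpha$ with $\alpha\ge\delta$ acts on $A$ by inversion, and a word for $s$ contains an odd number of such letters. By Claim 1, there is therefore $q\in Q_\delta$ such that $s^{-1}as=(q^{-1}aq)^{-1}$ for all $a\in A$. For $u,v\in C$ we obtain
$$Q\ni(quq)\,s\,v=s\,q^{-2}u^{-1}v.$$
By Claim 1, these elements exhaust $sA$.

Finally, define $\varphi(g)=x_0^2g$ for $g\in H$, and $\varphi(g)=g$ for $g\notin H$. If $g$ and $h$ lie in the same coset of $H$, then $\varphi(g)^{-1}\varphi(h)=g^{-1}h$. Otherwise these two differences lie outside $H$ and in the same coset of $A$. By Claim 2, either both belong to $Q$ or neither does.

So $\varphi$ is a nontrivial automorphism of $(G,<_Q)$ with a fixed point. Hence $G$ has no regular poset representation. ∎
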